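\documentclass[11pt]{article}
\usepackage{cite}
\usepackage{a4}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{note}{Remark}

\newcommand{\VM}[1]{\textsc{Var-Memb}(#1)}
\newcommand{\cc}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\bk}{\mathbf{k}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\alf}{alph}

\begin{document}
\title{Polynomial recognizability of the variety\\ generated by a finite semigroup is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove, without complexity-theoretic assumptions, that no algorithm decides whether a given finite semigroup generates a variety whose finite membership problem is solvable in polynomial time. We also show that every problem in \cc{coNEXPTIME} is equivalent, under quasi-polynomial reductions, to the membership problem for the variety of some finite semigroup.
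\end{abstract}

\section{Motivation and overview}

Every finite semigroup $B$ gives rise to a decision problem \VM{$B$}: \emph{given the multiplication table of a finite semigroup $A$, decide whether $A$ lies in the variety $\var B$ generated by $B$}. Through Eilenberg's correspondence, this is also a question about regular languages. The problem is always decidable, and the study of its complexity goes back to Kharlampovich and Sapir~\cite{KS95}. For general algebras, Kozik~\cite{Ko09} proved that it can be \textsf{2-EXPTIME}-complete. For semigroups, the first \cc{NP}-hard example is due to Jackson and McKenzie~\cite{JM06}. Jackson~\cite{Ja15} then proved \cc{NP}-hardness for the 6-element Brandt monoid, Kl\'{\i}ma, Kunc and Pol\'ak~\cite{KKP} found \cc{coNP}-complete examples, and Jackson~\cite{Ja26a} recently combined the two to get a \cc{DP}-hard one.

The variety $\var B$ is called \emph{polynomially recognizable} if \VM{$B$} belongs to \cc{P}. Volkov, Goldberg and Kublanovsky~\cite{VGK} proposed to classify finite semigroups by the complexity of \VM{$B$} and, in particular, asked for an efficient characterization of those with polynomially recognizable varieties. A finite identity basis suffices for polynomial recognizability, and their 6-element semigroup $AC_2$ shows that it is not necessary.

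Some negative results are known for other kinds of algebras. Ham and Jackson~\cite{HJ} used McKenzie's algebras~\cite{Mc96} to show that one cannot decide whether the membership problem for the variety of a finite algebra lies in $\cc{AC}^0$. Jackson~\cite{Ja26b} proved that several questions of this type are \cc{NP}-hard for finite semirings. He also reports a recently posted proof that the finite basis property of finite semigroups is undecidable, and observes that it has no immediate consequence of this kind for the membership problem.

We show that the characterization asked for in~\cite{VGK} does not exist: \emph{the set of finite semigroups with polynomially recognizable varieties is undecidable, and in fact $\Sigma^0_2$-complete} (Theorem~\ref{main}). No hypothesis such as $\cc{P}\ne\cc{NP}$ is needed.

The proof rests on a second result, which shows how diverse the problems \VM{$B$} are. Call a time bound $2^{(\log n)^{O(1)}}$ \emph{quasi-polynomial}. \emph{For every language $L$ in \cc{coNEXPTIME} there is a finite semigroup $B$ such that $L$ reduces to \VM{$B$} in polynomial time and \VM{$B$} reduces to $L$ in quasi-polynomial time} (Theorem~\ref{universal}). In particular, some \VM{$B$} is solvable in quasi-polynomial but not in polynomial time. We also get complete problems for each class $\Pi^p_i$ of the polynomial hierarchy and for \cc{PSPACE}, \cc{EXPTIME} and \cc{coNEXPTIME}.

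The main difficulty lies in the upper bounds, which require a description of all identities of $B$. We therefore write down an equational theory first and only then prove that a finite semigroup realizes it. Several ingredients have precedents. Equational theories that record the positions of rarely occurring letters appear in the work of Jackson and O.~Sapir~\cite{JS00}. Making a finite basis depend on the behaviour of a machine is McKenzie's idea~\cite{Mc96}, and hard instances are built from automata in~\cite{KKP}. To prevent a small semigroup from extracting information about a long computation, we combine secret sharing, as used in zero-knowledge proofs and private circuits~\cite{KPT,ISW}, with Tseitin's parity equations~\cite{Ts68}.

Section~2 constructs the semigroups and finds their identity bases. Section~3 supplies hard instances and a first application. Theorem~\ref{universal} is proved in Section~4, and Theorem~\ref{main} in Section~5.

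Besides basic facts about varieties, automata and complexity classes, we use two results from group theory. By Oates and Powell~\cite{OP64}, every finite group has a finite identity basis. By Hall~\cite{Ha36}, if $h_1,\dots,h_j$ are homomorphisms of a group onto a finite non-abelian simple group $G$ and no two of them differ by an automorphism of $G$, then $(h_1,\dots,h_j)$ maps onto $G^j$.

Words are taken over a countably infinite alphabet, and $\alf(w)$ is the set of letters of $w$. A \emph{substitution} sends letters to non-empty words. A \emph{generalization} of $w$ is obtained by keeping some occurrences of letters and replacing each maximal non-empty factor of the rest by its own new letter. Thus $w$ is a substitution instance of each of its generalizations.

\section{The semigroups $B_{\mathfrak D}$ and their identity bases}

Fix a finite group $G$ of exponent $m$ and an integer $c\ge1$. Put $K=c+4$, and let $M>K+1$ be a multiple of $m$. A \emph{law} is a word, possibly empty, all of whose values in $G$ equal~1. Write $g\approx g'$ if the words $g,g'$ are both empty, or if they have the same first letter, $\alf(g)=\alf(g')$, and $G$ satisfies $g=g'$.

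An occurrence of a letter $y$ in a non-empty word $w$ is \emph{marked} if it is one of the first three occurrences of $y$, or if $y$ occurs at most $K$ times in $w$. We can write
\[
w=a_1g_1a_2g_2\cdots a_ng_n,
\]
where the $a_i$ are the marked occurrences. The possibly empty words $g_i$ are the \emph{gaps}. Put $u\sim v$ if $u$ and $v$ have the same sequence $a_1,\dots,a_n$ and their corresponding gaps are $\approx$-related.

A word is \emph{special} with \emph{border} $x$ if it begins and ends with the letter $x$ and contains $x$ exactly $K+1$ times. The relation $\equiv$ is defined like $\sim$, except that in a special word all occurrences of the border are marked as well. Clearly $u\equiv v$ implies $u\sim v$. A substitution $\varphi$ is \emph{strict} for a special word with border $x$ if $\varphi(x)$ is a letter that does not occur in the image of any other letter of that word.

\begin{lemma}\label{cong}
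The relations $\sim$ and $\equiv$ are fully invariant congruences. If $u\sim v$ are special, then $p\varphi(u)p'\equiv p\varphi(v)p'$ for all words $p,p'$ and substitutions $\varphi$, except possibly when $p,p'$ are empty and $\varphi$ is strict.
\end{lemma}

\begin{proof}
Let $u=a_1g_1\cdots a_ng_n$ and $v=a_1g'_1\cdots a_ng'_n$ be the factorizations witnessing either relation. Put $U=p\varphi(u)p'$ and $V=p\varphi(v)p'$. A letter of $\varphi(g_i)$ occurs at least three times in $\varphi(a_1\cdots a_i)$ and more than $K$ times in both $U$ and $V$. A letter that lies in no $\varphi(g_i)$ occurs equally often in $U$ and $V$. Hence the occurrences marked for $\sim$ avoid the factors $\varphi(g_i)$, $\varphi(g_i')$ and correspond to each other. Since $\varphi(g_i)\approx\varphi(g'_i)$, we get $U\sim V$.

If neither word is special, this means $U\equiv V$. Suppose that $U$ has border~$b$. If $b$ lies in no $\varphi(g_i)$, then $V$ has border $b$ too, and again $U\equiv V$. Otherwise $b$ occurs in $\varphi(y)$ for a letter $y$ of some gap. As $y$ occurs more than $K$ times in $u$, it occurs exactly $K+1$ times, and $b$ occurs once in $\varphi(y)$ and nowhere else. It follows that $p,p'$ are empty, $u$ has border $y$, and $\varphi$ is strict. For the factorizations witnessing $\equiv$ this is impossible, since their gaps do not contain the border.
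\end{proof}

Throughout the section, ``bounded'' means bounded independently of the words under consideration.

\begin{lemma}\label{fb}
The identities $u=v$ with $u\equiv v$ follow from finitely many of them.
\end{lemma}

\begin{proof}
We derive them from those of bounded length. First, an unmarked occurrence of $y$ may be replaced by $y^{M+1}$. Indeed, take a generalization that keeps this occurrence, the first three occurrences of $y$, and $K+2$ occurrences of $y$ in total, or all of them if there are only $K+1$. It has bounded length, and the chosen occurrence is still unmarked in it.

We may thus assume that each letter of a gap of $u$ or $v$ occurs in that gap more than $M$ times. Now the gaps can be treated one at a time. Let $g\approx g'$ be corresponding non-empty gaps with first letter $a$. The same generalization argument lets us replace a bounded factor of a gap by a bounded $\approx$-related word, as long as the letters involved keep at least $K+2$ occurrences. So we can create a factor $z^m$ next to a letter $z$ and move it to any place after the first letter of the gap. In this way $g$ and $g'$ become $a^mZg$ and $a^mZg'$, where $Z$ is the product of the words $z^M$ over $z\in\alf(g)$.

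To the right of $Z$, the factors $z^m$ can be inserted and deleted freely. This part of the gap may therefore be treated as an element of the free product of cyclic groups of order $m$ generated by $\alf(g)$. By the Oates--Powell theorem, it remains to show that we can insert any value of one of finitely many laws $\omega(z_1,\dots,z_j)$. Put $P=(z_1\cdots z_j)^M$ and note that $P\equiv P\omega$. We insert the appropriate value of $P^{-1}P$, apply the identity $P=P\omega$, and cancel $P^{-1}P$.
\end{proof}

A letter $y$ is \emph{sound} in a word $f$ if it occurs exactly twice, every letter adjacent to it occurs at most twice, and no factor of length~2 containing $y$ occurs twice. It is \emph{degenerate} if it occurs at least twice and is not sound.

\begin{lemma}\label{sound}
Let $y$ occur at least twice in $f$, and let $\varphi$ be a substitution. Either all letters of $\varphi(y)$ are degenerate in $\varphi(f)$, or $y$ is sound in $f$ and $\varphi(y)$ is a sound letter of $\varphi(f)$ that does not occur in the image of any other letter of $f$.
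\end{lemma}

\begin{proof}
If $|\varphi(y)|\ge2$, each of its letters lies in a repeated factor of length~2. Suppose that $\varphi(y)$ is a single sound letter. Then its two occurrences come from those of $y$, and any failure of soundness of $y$ would be inherited by $\varphi(y)$.
\end{proof}

The \emph{trace} of a set $Y$ of sound letters in $f$ is obtained by replacing each maximal non-empty factor without letters from $Y$ by the symbol $*$. Given an integer $\ell\ge1$, the \emph{window} of $y\in\alf(f)$ is the factor of length $\ell$ starting at the first occurrence of $y$; it is shorter if $f$ ends earlier. A \emph{design} $\mathfrak D$ consists of $G$, $c$, $\ell$ and the following data, with traces and words taken up to renaming letters:
\begin{itemize}
\item a set of \emph{forbidden} traces, each with at most $c$ distinct letters;
\item a subgroup $H$ of $G$;
\item a set of \emph{active} words $P$ of length $\ell$, each with a set $R_P$ of functions $G^{\alf(P)}\to G$.
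\end{itemize}
Fix a design. A tuple of letters $(y_1,\dots,y_c)$ is \emph{faulty} in $f$ if some $y_i$ is degenerate, or if all $y_i$ are sound and the trace of $\{y_1,\dots,y_c\}$ is forbidden. A \emph{frame} is a non-empty word in which all letters are sound and no tuple is faulty.

A word $W$ \emph{passes the test} at an active window $P$ of $f$ if it is equal in $G$ to a word over $\alf(f)$ and, however we assign values from $H$ to the letters of $\alf(f)\setminus\alf(P)$, the resulting function of the letters of $P$ belongs to $R_P$. A letter $y\in\alf(f)$ is \emph{verified} for $(f,W)$ in either of two cases:
\begin{itemize}
\item its window contains a letter that is not sound, and the leftmost such letter is degenerate;
\item its window consists of sound letters and, if it is active, $W$ passes the test there.
\end{itemize}

Finally, call a property of words and letters \emph{persistent} if, whenever it holds, the alphabet has a partition into a bounded number of classes such that the property survives every identification of letters within classes. Conjunctions and disjunctions of persistent properties are persistent. To \emph{isolate} a letter is to make it a class on its own.

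\begin{lemma}\label{props}
\textup{(a)} Let $\varphi$ be a substitution. If $(y_1,\dots,y_c)$ is faulty in $f$, the first letters of the words $\varphi(y_i)$ form a faulty tuple in $\varphi(f)$. If $y$ is verified for $(f,W)$, every letter of $\varphi(y)$ is verified for $(\varphi(f),\varphi(W))$.

\textup{(b)} A faulty tuple remains faulty in every generalization of $f$ that keeps a suitable bounded set of occurrences. Likewise, a verified letter remains verified, whatever $W$ is, unless its window is active and consists of sound letters.

\textup{(c)} The properties of being not faulty and not verified are persistent.
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{sound}, either some $\varphi(y_i)$ begins with a degenerate letter, or $\varphi$ merely renames the $y_i$ and preserves their soundness and trace.

For the second claim, note that degenerate letters are verified. So we may assume that $\varphi(y)$ is a sound letter. Apply Lemma~\ref{sound} along the window of $y$. Either the leftmost non-sound letter in the window of $\varphi(y)$ is degenerate, or both windows consist of sound letters and $\varphi$ renames one into the other. In the latter case, the remaining letters of $f$ are sent to words in the remaining letters of $\varphi(f)$. As $H$ is a subgroup, the test is still passed.

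(b) The degeneracy of a letter is witnessed by at most five occurrences; keep them. Keep also both occurrences of each sound letter involved, and the window up to its leftmost non-sound letter. The sound letters remain sound by Lemma~\ref{sound}.

(c) Isolate the letters of the tuple, or the given letter and the letters of its window. Isolate also the neighbours of the sound letters among them. This settles every case but that of a failed test. A failed test is witnessed either by an assignment in $H$, or by two assignments in $G$ that agree on $\alf(f)$ and give $W$ different values. Refine the partition so that it separates $\alf(f)$ from its complement and these assignments are constant on classes.
\end{proof}

Every special word with border $x$ has a unique decomposition
\begin{equation}\label{dec}
w=x\,f\,x\,r\,x\,q\,x\,s_1\,x\cdots x\,s_c\,x\,t\,x .
\end{equation}
We call $w$ \emph{tidy} if $f$ and the $s_i$ are non-empty, $t$ and the $s_i$ are laws, and every letter of $w$ other than $x$ occurs both in $q$ and in the gap just before the third $x$. A tidy word is \emph{loose} if $t$ is empty, or $\alf(t)\supseteq\alf(f)$, or the first letters of $s_1,\dots,s_c$ form a faulty tuple in $f$. Its \emph{verified letters} are those verified for $(f,q)$.

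In a tidy word, every letter occurs more than $K$ times, and all occurrences marked for $\sim$ lie in the prefix $xfxrx$. If two tidy words are $\sim$-related, their factors $q$ are therefore $\approx$-related, and their factors $f$ differ only inside non-empty gaps. A sound letter of $f$ is never adjacent to such a gap. Hence the two words have the same faulty tuples and the same verified letters. Also, $\equiv$ preserves tidiness, looseness and $\alf(t)$. We thus obtain an equivalence $\theta$ by the rule:
\begin{quote}
$u\mathrel\theta v$ if $u\equiv v$, or if $u,v$ are loose, $u\sim v$, and every letter that occurs in exactly one of their factors $t$ is verified.
\end{quote}

Informally, $t$ lists the letters that have been checked. When the $s_i$ point at a fault of $f$, the list can grow one letter at a time. When $f$ has no fault, the list can only jump from empty to full, and this jump needs an identity of its own.

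\begin{prop}\label{finite}
From $\mathfrak D$ one can compute a finite semigroup $B_{\mathfrak D}$ that satisfies an identity $u=v$ if and only if $u\mathrel\theta v$.
\end{prop}

\begin{proof}
We first check that $\theta$ is a fully invariant congruence. By Lemma~\ref{cong}, it suffices to apply a strict substitution $\varphi$ to loose words $u\mathrel\theta v$ with last factors $t,t'$. The images are tidy and $\sim$-related, and they are loose by Lemma~\ref{props}(a). A letter occurring in exactly one of $\varphi(t),\varphi(t')$ comes from a letter occurring in exactly one of $t,t'$. So it is verified, by Lemma~\ref{props}(a) again.

Next, $u\not\sim v$ and $u\not\equiv v$ are persistent. Isolate the first letters of $u$ and $v$. If the marked occurrences differ or come in different orders, isolate one or two letters that show this. Otherwise two corresponding gaps are not $\approx$-related. Isolate the marked letters around them, their first letters, and a letter occurring in just one of them, if there is one. If an assignment in $G$ separates the gaps, make it constant on classes. This suffices, because an isolated letter keeps its marked occurrences, and in related words the factors delimited by corresponding marked occurrences are $\approx$-related.

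Being not loose is persistent too. Isolating the first letter preserves non-specialness, or else preserves the decomposition~\eqref{dec}. If $y$ is missing from the gap before the third $x$, isolate $y$ and the marked letter preceding that gap. Every other failure is witnessed by an empty or non-empty factor, by one missing letter, by an assignment in $G$, or by Lemma~\ref{props}(c). With one more use of Lemma~\ref{props}(c), we see that the negation of $u\mathrel\theta v$ is persistent, and the bound on the number of classes is computable from $\mathfrak D$.

Take an alphabet $X_0$ with that many letters and put $B_{\mathfrak D}=X_0^+/\theta$. By full invariance and persistence, its identities are as stated. It is finite, since words over $X_0$ have boundedly many marked occurrences and $\approx$ has finite index on them. As $\theta$ is decidable, the multiplication table can be computed.
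\end{proof}

Let $f,q,r$ be non-empty words, $s_i,s'_i$ non-empty laws, $t,t'$ laws, and $W$ a word over $\alf(qf)$, none of them containing $x$. Put $\rho=qfrs_1\cdots s_cts'_1\cdots s'_ct'$. Both sides of the identity
\begin{equation}\label{std}
\begin{split}
&xfx\,r\rho^M\,x\,\rho^MW\rho^M\,xs_1x\cdots xs_cx\,t\,x\\
&\qquad=xfx\,r\rho^M\,x\,\rho^MW\rho^M\,xs'_1x\cdots xs'_cx\,t'\,x
\end{split}
\end{equation}
are tidy, and they are $\sim$-related. We single out two families of such identities, both valid in $B_{\mathfrak D}$. In both, $q$, $r$ and $z$ are new letters.
\begin{itemize}
\item \emph{Step identities.} Here $s_i=s'_i=y_i^m$ for a faulty tuple of letters of $f$, the word $t$ is empty or $z^m$, and $t'=ty^m$. The window of $y$ is active and consists of sound letters, and $W$ is a word over $\alf(f)$ that passes the test there.
\item \emph{Frame identities.} Here $f$ is a frame, $s_i=s'_i=t'=f^m$, and $t$ is empty. If $f$ has no active window, then $W=q$. Otherwise $W$ is a word over $\alf(f)$ that passes the tests at all active windows.
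\end{itemize}

\begin{thm}\label{basis}
The step identities, the frame identities and a finite set $\Sigma$ form an identity basis of $B_{\mathfrak D}$. The set $\Sigma$ implies all identities $u=v$ with $u\equiv v$.
\end{thm}

\begin{proof}
Let $\Sigma$ consist of all identities of $B_{\mathfrak D}$, up to renaming, whose length is below a sufficiently large bound. By Lemma~\ref{fb}, we may work modulo $\equiv$. Let $u\mathrel\theta v$ be loose words, with $u$ decomposed as in~\eqref{dec}. For a tuple $\bar s$ of non-empty laws and a law $t$, all over $\alf(q)$, put
\[
[\bar s,t]=xfx\,rq^M\,xqx\,s_1x\cdots xs_cx\,t\,x .
\]
Then $u\equiv[\bar s,t]$ and $v\equiv[\bar s',t']$, where $\bar s,t$ and $\bar s',t'$ are the last $c+1$ factors of $u$ and $v$. Modulo $\equiv$, an identity between two such words has the form~\eqref{std}. For $W$ we may take $q$, or any word over $\alf(f)$ equal to $q$ in $G$.

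\smallskip
\noindent\textbf{\emph{Claim 1.}} \emph{If $[\bar s,t]$ and $[\bar s',t']$ are loose and $\alf(t)=\alf(t')$, then $\Sigma$ implies their equality.}

Modulo $\equiv$, replace $s_i$ by $y_i^ms_i^m$, where $y_i$ is its first letter, and treat $s'_i$ likewise. Replace $t,t'$ by $(tt'f)^m$, $(t'tf)^m$ if $\alf(t)\supseteq\alf(f)$, and by $(tt')^m$, $(t't)^m$ otherwise. In the resulting identity~\eqref{std} with $W=q$, replace the non-empty ones among the original words $q,r,s_i,s'_i,t,t'$ by new letters. Replace $f$ by a bounded generalization in which the two tuples of first letters remain faulty if they were so. Both sides stay loose, and their last factors have the same letters. We have obtained an identity of $\Sigma$ of which ours is an instance.

\smallskip
\noindent\textbf{\emph{Claim 2.}} \emph{If $\bar s=(y_1^m,\dots,y_c^m)$ for a faulty tuple of letters of $f$, and $y$ is verified, then $[\bar s,t]=[\bar s,ty^m]$ follows from $\Sigma$ and the step identities.}

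Modulo $\equiv$, replace $t$ by $t^m$. If the window of $y$ is active and consists of sound letters, we have an instance of a step identity. Otherwise Lemma~\ref{props}(b) gives a bounded generalization as in Claim~1.

\smallskip
Suppose that $f$ has a faulty tuple; it can be chosen inside $\alf(f)$. By Claim~1, we can make both words point at it. By Claim~2, we can then enlarge $t$ and $t'$ until they have the same letters, and Claim~1 completes the derivation.

Suppose that $f$ has no faulty tuple. Then each of $t,t'$ is empty or contains all letters of $f$. If $\alf(t)=\alf(t')$, Claim~1 applies. If not, then, as verified letters lie in $\alf(f)$, we may assume that $t$ is empty and $\alf(t')=\alf(f)$. All letters of $f$ are then verified, so they occur at least twice. None is degenerate, whence $f$ is a frame. Claim~1 now reduces $u=v$ to an instance of a frame identity.
\end{proof}

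\section{Hard instances of \VM{$B_{\mathfrak D}$}}

Let $f$ be a frame and let $\Delta=\alf(f)\times\{0,1\}$. Let $\mathcal F\subseteq\Delta^+$ be a set of words that project onto $f$. A word of $\mathcal F$ is \emph{coherent} if the two occurrences of each letter of $f$ carry the same bit. Denote by $A(\mathcal F)$ the syntactic semigroup of the language
\[
\Lambda=x\,\mathcal F\,x\,(\Delta^*x)^{K-2}\,x .
\]

\begin{lemma}\label{hard}
We have $A(\mathcal F)\notin\var B_{\mathfrak D}$ if and only if $\mathcal F$ contains a coherent word and some word passes the tests at all active windows of $f$. If $\mathcal F$ is given by a deterministic automaton with a bounded number of states for each length of prefix, then $A(\mathcal F)$ can be computed in time polynomial in $|f|$.
\end{lemma}

\begin{proof}
The semigroup $A(\mathcal F)$ lies in $\var B_{\mathfrak D}$ exactly when $\Lambda$ is a union of $\theta$-classes. A coherent word is a renaming of $f$. So, if both conditions hold, a frame identity has an instance whose left side lies in $\Lambda$ and whose right side does not.

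Conversely, let $u\mathrel\theta v$, where $u=xFx\cdots xx\in\Lambda$ with $F\in\mathcal F$, and $v\notin\Lambda$. The word $v$ is special. It begins with $xFx$ too, because no letter occurs in $F$ more than twice. Hence its last factor $t'$ is non-empty, so $u\not\equiv v$ and $v$ is loose. By Lemma~\ref{props}(a), $F$ has no faulty tuple. Thus $\alf(t')\supseteq\alf(F)$, and all letters of $F$ are verified. In particular they occur twice, so $F$ is coherent, and all tests are passed.

Finally, $\Lambda$ is recognized by a partial deterministic automaton with $O(|f|)$ states in which each letter is defined at a bounded number of states. Every non-empty word then acts as a partial map with bounded domain. So the transition semigroup has polynomial size, and its syntactic quotient can be computed in polynomial time.
\end{proof}

We now describe the frames to be used. In a word where each letter occurs twice, one can move from a position to an adjacent one, to the other occurrence of the same letter, or to the first position. A \emph{local condition} requires, at every position, a fixed Boolean combination of statements about the positions reached in a bounded number of moves: that they exist, coincide, or come in a given order. A violation is visible in the trace of the letters visited. Hence finitely many local conditions can be imposed on frames by choosing $c$ and the forbidden traces, and the choice is effective.

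Fix a large integer $k$. A \emph{cell} with \emph{label} $j$, where $1\le j\le k-2$, is a word
\[
zz\,a_1\cdots a_j\,y\,a_{j+1}\cdots a_k\,y'\,a_k\cdots a_1
\]
in which the letters $z,a_1,\dots,a_k,y,y'$ are distinct, except that the \emph{upper link} $y$ may coincide with the \emph{lower link} $y'$. If every letter occurs exactly twice in a product of cells, then no factor of length~2 is repeated, so all letters are sound. Being such a product is a local condition: the word begins with the square of a letter, and each such square begins a cell followed by another such square or by the end of the word.

\begin{prop}\label{tiles}
From a machine that decides a set $S$ of positive integers, written in unary, in polynomial time, one can compute a finite semigroup $B$ with the following properties. If $S$ is finite, then $B$ is finitely based. The set of unsatisfiable CNF formulas whose lengths lie in $S$ reduces to \VM{$B$} in polynomial time.
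\end{prop}

\begin{proof}
We use a design with trivial $G$ and no active words. Its frames are products of cells, numbered $0,\dots,N-1$. We require that the lower link of each cell be the upper link of some cell, said to be \emph{below} it, and that passing to the cell below commute with passing to the cyclically next cell. Then, for some $w$ with $1\le w\le N$, the cell below $i$ is $i+w\bmod N$. The \emph{top} cells $i<w$ are those that are not preceded by the cell above them.

Let one bit of the label be the same in each cell and the cell below it. Require it to be set in cell~0 and in no other top cell. It is then set in all cells with numbers divisible by $\gcd(w,N)$, which forces $w\mid N$. So the labels form a rectangular array with $w$ columns. Its boundary and the adjacency of its entries can be recognized locally.

We may assume that the machine is deterministic, has one tape, and on input $1^n$ makes more than $n$ steps and visits more than $n$ squares. The usual local rules express that the array is the table of an accepting computation on some input $1^n$, with one row for each configuration and one column for each visited square. Up to renaming, there is now one frame $f_n$ for each $n\in S$, and there are no others. There are no step identities, and each frame has one frame identity. Theorem~\ref{basis} gives the first assertion.

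Given a formula of length $n\in S$, compute $f_n$. Associate the variables with columns and the clauses with rows. Let $\mathcal F$ consist of the ways to attach bits to the occurrences in $f_n$ such that non-links get~0, the two links of each cell get equal bits, and each clause is satisfied by the bits in its row. Reading from left to right, these conditions can be checked with bounded memory besides the position. A word of $\mathcal F$ is coherent exactly when its bits are constant along columns. By Lemma~\ref{hard}, $A(\mathcal F)\in\var B$ if and only if the formula is unsatisfiable. Formulas of other lengths are sent to a fixed semigroup outside $\var B$.
\end{proof}

\section{Semigroups with a prescribed membership problem}

\begin{thm}\label{universal}
For every language $L\subseteq\{0,1\}^*$ in \cc{coNEXPTIME} there is a finite semigroup $B$ with the following properties.

\textup{(a)} The language $L$ has a polynomial-time many-one reduction to \VM{$B$}.

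\textup{(b)} There is a quasi-polynomial algorithm that, given $A$, either correctly reports that $A\notin\var B$, or lists words of length $|A|^{O(1)}$ such that $A\in\var B$ if and only if all of them lie in $L$.

\textup{(c)} There is a nondeterministic polynomial-time algorithm such that $A\notin\var B$ if and only if some branch on input $A$ either reports so or outputs a word outside~$L$.

The semigroup $B$ can be computed from a nondeterministic machine for the complement of $L$ and its time bound.
\end{thm}

By padding, we may assume that the complement of $L$ is accepted in nondeterministic time $2^{O(n)}$. Put $L^\#=\{w\#w\mid w\in L\}$. We first assign to each word $\tau\in\{0,1,\#\}^N$, $N\ge1$, an exponentially large system $E_\tau$ of equations over the two-element field.

Take a large integer $\beta$ and put $T=\beta^N$. Consider computation tables with $T$ columns and $T^3$ rows, where the first row contains $\tau_i$ in column $\beta^{i-1}$ and blanks elsewhere. For large $\beta$, there is room in such a table for a nondeterministic one-tape machine to gather its input and to accept it exactly when $\tau\notin L^\#$. Encode the entry at each position $p\in\mathbb Z_T\times\mathbb Z_{T^3}$ by a fixed number of bits. That the table is correct and accepting is expressed by one equation $\Phi=0$ for each $p$. Here $\Phi$ is a fixed polynomial in the bits at bounded distance from $p$ and in the \emph{guards} of $p$. The guards are constants that tell whether $p$ lies in the first or last row or column, and which input symbol, if any, belongs to its column.

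Let $\delta\ge2$ bound the degree of $\Phi$. Replace each unknown bit $v$ by a sum $\sum_{i\in\mathbb Z_T}v_i$ of new unknowns, its \emph{shares}. Pad all monomials to degree $\delta$ in the unknown bits with factors $1=\sum_{i\in\mathbb Z_T}[i=0]$, where square brackets denote truth values. Expanding, we get
\[
\Phi=\sum_{\bk\in\mathbb Z_T^\delta}\mu(p,\bk).
\]
For $\bk=(k_1,\dots,k_\delta)$, the term $\mu(p,\bk)$ is a fixed polynomial in the guards, the bits $[k_i=0]$, and boundedly many shares with indices among $k_1,\dots,k_\delta$.

Regard $\mathbb Z_T^\delta$ as the usual toroidal grid graph. For each $p$ and each edge $\varepsilon$ of this graph, introduce an unknown $\xi(p,\varepsilon)$. The system $E_\tau$ consists of the equations
\begin{equation}\label{flow}
\sum_{\varepsilon\ni\bk}\xi(p,\varepsilon)=\mu(p,\bk)\qquad\text{for all $p$ and $\bk$.}
\end{equation}
In a connected graph, prescribed sums at the vertices can be realized by values on the edges if and only if their total is~0. Hence $E_\tau$ is solvable if and only if $\tau\notin L^\#$.

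A \emph{view} of size $\nu$ is a list of at most $\nu$ unknowns with prescribed values. Equation~\eqref{flow} is \emph{near} the view if $\bk$ is within distance $2\nu$ of an end of an edge $\varepsilon$ such that $\xi(p,\varepsilon)$ is in the list. There are $\nu^{O(1)}$ near equations. The view is \emph{consistent} if it extends to a solution of them.

\begin{lemma}\label{view}
There is a polynomial $T_0$ such that, for $T>T_0(\nu)$, a view of size $\nu$ extends to a solution of $E_\tau$ if and only if it is consistent and $\tau\notin L^\#$.
\end{lemma}

\begin{proof}
Necessity is clear. Let $T_0(\nu)$ exceed $2\nu$ and the number of unknowns in the view and its near equations. Fix a solution of the near equations that extends the view. Each bit still has an unassigned share. We can therefore assign all remaining shares so that their sums form a correct accepting table. Then $\sum_\bk\mu(p,\bk)=0$ for every $p$.

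Fix $p$ and delete the edges whose unknowns are in the view, moving their values to the right sides of~\eqref{flow}. We must show that the new right sides total~0 on each component of the remaining graph. This holds for components in which all equations are near, since those equations have a solution. The overall total is~0, so it suffices to show that all vertices with non-near equations lie in one component.

Call a coordinate hyperplane \emph{intact} if it contains none of the at most $2\nu$ ends of deleted edges. From a vertex with a non-near equation, we can make $2\nu$ steps in the first direction without meeting a deleted edge. One of the $2\nu+1$ hyperplanes $k_1=\mathrm{const}$ that we visit is intact. Intact hyperplanes are connected, and all those of this form meet an intact hyperplane $k_2=\mathrm{const}$.
\end{proof}

The system $E_\tau$ can be described by finite automata. Write the coordinates of $(p,\bk)$ in parallel, least significant digits first, using base $\beta^3$ for the row and base $\beta$ for the others. This gives a word $b\in\Theta^N$ over a fixed alphabet $\Theta$. Name each unknown in the same way, by a word in $\Theta^N$ together with one of finitely many \emph{sorts}.

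By a \emph{transducer} we mean a deterministic finite automaton that reads the pairs $(\tau_i,b_i)$ from left to right, writes one symbol of $\Theta$ at each step, and has a sort assigned to each state. Its output and last state name an unknown. Each unknown in~\eqref{flow} is named by a transducer, since one only has to copy or erase coordinates and add constants to them. Each guard and each bit $[k_i=0]$ is computed by a transducer that names one of two extra unknowns, required to equal 0 and~1. We count these two requirements as near every view. Names not used so far denote \emph{idle} unknowns, which occur in no equation. These conventions do not affect Lemma~\ref{view}. Thus there are transducers $\mathcal M_1,\dots,\mathcal M_j$ and a relation $R\subseteq\{0,1\}^j$, independent of $\tau$, such that $E_\tau$ says
\[
\bigl(\mathcal M_1(\tau,b),\dots,\mathcal M_j(\tau,b)\bigr)\in R\qquad\text{for all }b\in\Theta^N .
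\]
Let $\Gamma$ be the disjoint union of their state sets.

We now choose the design $\mathfrak D$ and put $B=B_{\mathfrak D}$. Let $G$ be the alternating group of degree~5, and $H$ a subgroup of order~2. All cells have coinciding links, so each has $d=k+2$ letters of its own. The frames are the words $f_\tau$ made of $N+1$ cells whose labels encode $\tau_1,\dots,\tau_N$ and an end sign, with a flag on the first label only. These are local conditions.

Take $d$ large. Embed $\Theta$ into $H^d$, and let the transducers read all other elements of $H^d$ as one fixed symbol. This only adds idle unknowns and leaves $\Gamma$ unchanged. For large $d$, there is an injection $\kappa\colon\Gamma\times H^d\to G^d$ whose values all begin with the same generating pair of $G$.

Let $1\le i\le N+1$, $\sigma\in\Gamma$ and $b\in(H^d)^{N+1}$. The \emph{address} $(i,\sigma,b)$ is the assignment $\alf(f_\tau)\to G$ that gives the letters of cell $i$ the values $\kappa(\sigma,b_i)$, and the letters of each other cell $i'$ the values $b_{i'}$. The values of an address generate $G$. No two addresses differ by an automorphism: the cell $i$ is the only one whose values generate $G$, and the automorphism would have to fix the generating pair. The unknown \emph{attached} to the address is named by keeping $b_1\cdots b_{i-1}$ and transducing $b_i\cdots b_N$ from the state $\sigma$.

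For a word $W$, let $\lambda(i,\sigma,b)$ be 0 if $W$ takes the value~1 at this address, and 1 otherwise. Put $\ell=4d$. The active words are the products of two of our cells with disjoint letters, the first not labelled by the end sign. The test at cells $i,i+1$ requires, for all $\sigma$ and $b$, that:
\begin{itemize}
\item $\lambda(i,\sigma,b)=\lambda(i+1,\sigma',b')$, where $\sigma'$ and $b'$ result from one transducer step at place~$i$;
\item if cell $i+1$ has the end sign, $\lambda(i+1,\sigma,b)$ does not change when $b_{i+1}$ is changed or $\sigma$ is replaced by a state of the same sort;
\item if cell $i$ is flagged, the bits $\lambda(i,\sigma,b)$, for $\sigma$ running through the initial states of $\mathcal M_1,\dots,\mathcal M_j$, form a tuple in $R$.
\end{itemize}
Each requirement compares assignments that agree, and have values in $H$, outside the two cells. So the requirements define sets $R_P$. By construction, \emph{$W$ passes all tests of $f_\tau$ if and only if there is a solution of $E_\tau$ such that $\lambda$ gives each address the value of its attached unknown}.

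The next lemma shows that a small group can observe only a few addresses.

\begin{lemma}\label{hall}
Let $Y$ be a finite alphabet and $\gamma$ a homomorphism of $Y^*$ onto a finite group $Q$. Let $\Omega$ be a set of homomorphisms of $Y^*$ onto $G$, no two differing by an automorphism. Call $h\in\Omega$ \emph{visible} if $h=\chi\circ\gamma$ for a homomorphism $\chi\colon Q\to G$. Then at most $\log_2|Q|$ members of $\Omega$ are visible, and $Q$ has at most $120\log_2|Q|$ homomorphisms onto $G$. Given $g\in Q$ and $(g_h)\in G^\Omega$, a word $W$ with $\gamma(W)=g$ and $h(W)=g_h$ for all $h\in\Omega$ exists if and only if $g_h=\chi(g)$ for every visible $h=\chi\circ\gamma$.
\end{lemma}

\begin{proof}
The bounds follow from Hall's theorem applied to $Q$, since $G$ has 120 automorphisms. Extend all maps to the free group on $Y$; as the target groups are finite, this does not change their joint image. By Hall's theorem, the free group maps onto $G^\Omega$. The image of $\ker\gamma$ is a normal subgroup of $G^\Omega$, so it is the product of the factors onto which it projects non-trivially. These are the factors indexed by the invisible $h$.
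\end{proof}

\begin{proof}[Proof of Theorem~\ref{universal}]
By Lemma~\ref{hall} with trivial $Q$, a word can take arbitrary values at the addresses. So some word passes all tests of $f_\tau$ exactly when $\tau\notin L^\#$. Lemma~\ref{hard}, with $\mathcal F$ consisting of one coherent copy of $f_{w\#w}$, proves~(a).

For (b) and (c), let $n=|A|\ge2$ and $\nu=\lceil\log_2n\rceil$. We check the basis from Theorem~\ref{basis}. The finite set $\Sigma$ is checked in polynomial time, so assume that it holds in~$A$.

Consider a step or frame identity and an assignment $\alpha$ of values in $A$ to its letters. Put $e=\alpha(\rho^M)$ and $\gamma(W)=e\,\alpha(W)\,e$. Note that $\rho$ does not depend on $W$. We have $\rho^M\equiv\rho^{2M}$, and $\rho^MW\rho^M\equiv\rho^MW'\rho^M$ whenever the words $W,W'$ over $\alf(f)$ are equal in $G$. Hence $\gamma$ is a homomorphism of $\alf(f)^*$ onto a subgroup $Q$ of $A$ with identity $e$. The values of both sides of~\eqref{std} depend on $W$ only through $\gamma(W)$. Every generating set of a subgroup of $A$ contains one with at most $\nu$ elements. So $A$ has $n^{O(\nu)}$ subgroups, and all homomorphisms $Q\to G$ can be listed in polynomial time.

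\smallskip
\noindent\textbf{\emph{Step identities.}} Suppose that one of them fails under $\alpha$. Choose a set $Y$ of at most $\nu$ letters of $f$ outside the window such that $\gamma(Y)$ generates the same subgroup as the images of all such letters. In $W$, replace each letter outside the window by a word over $Y$ with the same image. This preserves $\gamma(W)$, and the test is still passed because $H$ is a subgroup. Now generalize $f$, keeping all occurrences of the letters of the window, one occurrence of each letter of $Y$ and of the faulty tuple, and the occurrences given by Lemma~\ref{props}(b). We obtain a failing step identity with $|f|=O(\nu)$.

There are $n^{O(\nu)}$ choices for such an $f$, the other data except $W$, the assignment $\alpha$, and an element $g\in Q$. For each choice we must decide whether some $W$ with $\gamma(W)=g$ passes the test. The test involves $2^{O(\nu)}$ assignments, which satisfy the hypothesis of Lemma~\ref{hall} for the same reason as the addresses do. It splits into conditions on disjoint sets of bounded size, one for each assignment in $H$ outside the window. By Lemma~\ref{hall}, it suffices to check that each condition can be met with the prescribed values at the visible assignments. This takes polynomial time. So a failing step identity can be detected in quasi-polynomial time, and also in nondeterministic polynomial time.

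\smallskip
\noindent\textbf{\emph{Frame identities.}} Call $(\tau,\alpha,g)$, where $g\in Q$, \emph{critical} if the two sides of~\eqref{std}, formed as for a frame identity with $f=f_\tau$, differ under $\alpha$ when $\rho^MW\rho^M$ is given the value $g$. For each visible address $\chi\circ\gamma$, prescribe the value $[\chi(g)\ne1]$ to its attached unknown. This is a view of size $\nu$. By Lemma~\ref{hall}, some frame identity fails in $A$ if and only if the view of some critical triple extends to a solution of $E_\tau$.

If $\beta^N\le T_0(\nu)$, the system $E_\tau$ has size $\nu^{O(1)}$. All such $\tau$, together with $\alpha$, $g$ and a solution, can be searched in quasi-polynomial time or guessed in polynomial time. Let $J$ be the set of the longer words $\tau$ that belong to a critical triple with a consistent view. By Lemma~\ref{view}, it remains to decide whether $J\subseteq L^\#$.

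We construct a nondeterministic automaton for $J$. It starts by guessing the values of $x,q,r$ and $f_\tau$, which determine $e$. It also guesses a subgroup $Q$ with identity $e$, and an element $g\in Q$ for which the two sides differ. While reading $\tau$, it guesses the values of the letters of each cell, treating the last cell at the end. It stores the following.
\begin{enumerate}
\item The value of the prefix of $f_\tau$ read so far, and the number of cells up to the threshold for $N$.
\item For each of the $O(\nu)$ homomorphisms $\chi$ of $Q$ onto $G$, the state of a fixed finite automaton. This automaton checks that $\chi\circ\gamma$ is an address, writes out the name of the attached unknown, and finds its sort, whether it is idle, and the guards of its position.
\item The subgroup generated by the $\gamma$-images of the letters read so far, which must lie in $Q$.
\item For any two of the names being written, whether they agree so far. Also, the state of the digit-by-digit test of the congruence $a+i\equiv a'$, for every integer $|i|\le C\nu$ and all $a,a'$ that are either 0 or coordinates of these names with a common modulus. Here $C$ is a sufficiently large constant.
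\end{enumerate}
The unknowns of the near equations arise from those of the view by shifting coordinates by $O(\nu)$. So the final data in items 2 and~4 determine the view and its near equations up to renaming unknowns. The automaton accepts if $\tau$ is long enough, the guesses for the value of $f_\tau$ and for $Q$ were right, and the view is consistent. It has quasi-polynomial size and can be built in quasi-polynomial time, consistency being checked by exhaustive search.

Items 1 and~2 take $n^{O(1)}$ values. Item~3 changes at most $\nu$ times during a run. Item~4 changes $\nu^{O(1)}$ times, because a carry moves monotonically towards~0 and a failed comparison stays failed. Hence every run visits at most $D=n^{O(1)}$ distinct states.

Suppose that $J$ contains a word longer than $2D$. By cutting loops of length at most $D$ out of an accepting run, we get a word of $J$ with length greater than $D$ and at most $2D$. Cutting out one more loop gives another word of $J$. These two words cannot both have the form $w\#w$, since one arises from the other by deleting a non-empty factor. Consequently, $J\subseteq L^\#$ if and only if all words of $J$ of length at most $2D$ lie in $L^\#$.

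For (c), guess such a word $\tau$, its critical triple, and a solution of the near equations that extends the view. Output $w$ if $\tau=w\#w$, and report $A\notin\var B$ otherwise.

For (b), observe that if $J\subseteq L^\#$, then accepting runs on distinct words reach distinct states after the symbol $\#$. So $|J|$ is at most the number of states. The accepted words of length at most $2D$ can be enumerated with delay polynomial in $D$ and the size of the automaton. Report $A\notin\var B$ if they outnumber the states or if one of them is not of the form $w\#w$. Otherwise list the corresponding words $w$.
\end{proof}

\begin{cor}
There is a finite semigroup $B$ for which \VM{$B$} is solvable in quasi-polynomial time but not in polynomial time. Each of the classes $\Pi^p_i$ \textup{(}$i\ge1$\textup{)}, \cc{PSPACE}, \cc{EXPTIME} and \cc{coNEXPTIME} has a complete problem of the form \VM{$B$}.
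\end{cor}

\begin{proof}
By the time hierarchy theorem, some language outside \cc{P} is decidable in quasi-polynomial time; apply (a) and (b) to it. For the second assertion, apply (a) and (c) to a complete language of the class.
\end{proof}

\section{Undecidability of polynomial recognizability}

The last ingredient is a form of Ladner's delayed diagonalization~\cite{La75}.

\begin{lemma}\label{delay}
Let $\mathcal C$ be \cc{P} or \cc{EXPTIME}, and let $L_0\notin\mathcal C$ be a decidable language. From a machine enumerating a set $I$ one can compute a polynomial-time machine deciding a set $S$ of positive integers, written in unary, with the following properties. If $I$ is finite, then $S$ is finite. If $I$ is infinite, then $L_S=\{w\in L_0\mid |w|\in S\}$ does not belong to $\mathcal C$.
\end{lemma}

\begin{proof}
List the clocked deterministic machines for $\mathcal C$, and run a process in stages $i=1,2,\dots$. In stage $i$, first wait until $i$ elements of $I$ have appeared. Then search for a word on which the $i$th machine disagrees with $L_S$. Put $n\in S$ if the $n$th step of the process belongs to a search. To avoid circularity, a search idles before examining a word $w$ until more than $|w|$ steps have been made. Simulating the process decides $S$ in polynomial time.

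If a search never ended, then $L_S$ would lie in $\mathcal C$ and differ from $L_0$ in finitely many words, which is impossible. So, if $I$ is finite, the process eventually waits forever and $S$ is finite. If $I$ is infinite, every machine on the list is defeated.
\end{proof}

We can now prove our main result.

\begin{thm}\label{main}
The set of finite semigroups with polynomially recognizable varieties is $\Sigma^0_2$-complete. In particular, no algorithm decides, given a finite semigroup $B$, whether \VM{$B$} is solvable in polynomial time.
\end{thm}

\begin{proof}
The relation $A\in\var B$ is decidable. The set consists of those $B$ for which some polynomially clocked machine agrees with this relation for all $A$, so it lies in $\Sigma^0_2$. We reduce to it the $\Sigma^0_2$-complete problem of whether a recursively enumerable set $I$ is finite. A computable reduction exists in each of two cases.

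\smallskip
\noindent\textbf{\emph{Case 1:}} $\cc{P}\ne\cc{NP}$. Apply Lemma~\ref{delay} with $\mathcal C=\cc{P}$ to the set $L_0$ of unsatisfiable CNF formulas, and take $B$ from Proposition~\ref{tiles}. If $I$ is finite, then $B$ is finitely based, so \VM{$B$} is in \cc{P}. If $I$ is infinite, the language $L_S\notin\cc{P}$ reduces to \VM{$B$}.

\smallskip
\noindent\textbf{\emph{Case 2:}} $\cc{P}=\cc{NP}$. Apply Lemma~\ref{delay} with $\mathcal C=\cc{P}$ to a language $L_0\in\cc{EXPTIME}\setminus\cc{P}$, and take $B$ from Theorem~\ref{universal} for $L=L_S$. If $I$ is finite, then $L_S$ is finite, and part~(c) puts \VM{$B$} in $\cc{coNP}=\cc{P}$. If $I$ is infinite, part~(a) shows that \VM{$B$} is not in \cc{P}.
\end{proof}

\begin{note}
Recognizability in time $2^{O(|A|)}$ is also considered in~\cite{VGK}. If $\cc{EXPTIME}\ne\cc{NEXPTIME}$, this property of $B$ is $\Sigma^0_2$-complete as well. Indeed, apply Lemma~\ref{delay} with $\mathcal C=\cc{EXPTIME}$ and $L_0\in\cc{coNEXPTIME}\setminus\cc{EXPTIME}$, and use parts (a) and (b) of Theorem~\ref{universal}.
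\end{note}

\begin{note}
We do not know whether Theorem~\ref{universal} remains true with a polynomial algorithm in part~(b).
\end{note}

\begin{thebibliography}{99}
\small
\bibitem{Ha36} P.~Hall, The Eulerian functions of a group, Quart. J. Math. \textbf{7} (1936), 134--151.

\bibitem{HJ} L.~Ham, M.~Jackson, Finite model theory for pseudovarieties and universal algebra: preservation, definability and complexity, arXiv:2212.02653.

\bibitem{ISW} Y.~Ishai, A.~Sahai, D.~Wagner, Private circuits: securing hardware against probing attacks, Proc. CRYPTO 2003, 463--481.

\bibitem{Ja15} M.~Jackson, Flexible constraint satisfiability and a problem in semigroup theory, arXiv:1512.03127.

\bibitem{Ja26a} M.~Jackson, Even harder pseudovariety membership problem, arXiv:2606.23723.

\bibitem{Ja26b} M.~Jackson, The finite basis problem for semirings is hard, arXiv:2612.42498.

\bibitem{JM06} M.~Jackson, R.~McKenzie, Interpreting graph colorability in finite semigroups, Internat. J. Algebra Comput. \textbf{16} (2006), 119--140.

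\bibitem{JS00} M.~Jackson, O.~Sapir, Finitely based, finite sets of words, Internat. J. Algebra Comput. \textbf{10} (2000), 683--708.

\bibitem{KS95} O.\,G.~Kharlampovich, M.\,V.~Sapir, Algorithmic problems in varieties, Internat. J. Algebra Comput. \textbf{5} (1995), 379--602.

\bibitem{KPT} J.~Kilian, E.~Petrank, G.~Tardos, Probabilistically checkable proofs with zero knowledge, Proc. STOC 1997, 496--505.

\bibitem{KKP} O.~Kl\'{\i}ma, M.~Kunc, L.~Pol\'ak, Deciding $k$-piecewise testability, manuscript; see the account in~\cite{Ja26a}.

\bibitem{Ko09} M.~Kozik, A 2EXPTIME complete varietal membership problem, SIAM J. Comput. \textbf{38} (2009), 2443--2467.

\bibitem{La75} R.\,E.~Ladner, On the structure of polynomial time reducibility, J. ACM \textbf{22} (1975), 155--171.

\bibitem{Mc96} R.~McKenzie, Tarski's finite basis problem is undecidable, Internat. J. Algebra Comput. \textbf{6} (1996), 49--104.

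\bibitem{OP64} S.~Oates, M.\,B.~Powell, Identical relations in finite groups, J. Algebra \textbf{1} (1964), 11--39.

\bibitem{Ts68} G.\,S.~Tseitin, On the complexity of derivation in propositional calculus, Zap. Nauchn. Sem. LOMI \textbf{8} (1968), 234--259.

\bibitem{VGK} M.\,V.~Volkov, S.\,V.~Goldberg, S.\,I.~Kublanovsky, A minimal nonfinitely based semigroup whose variety is polynomially recognizable, arXiv:1008.2425.
\end{thebibliography}

\end{document}
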